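# A short proof of the decay theorem for eigenfunctions of localization operators on LCA groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bastianoni and Cordero proved that, on a locally compact abelian group, the eigenfunctions with nonzero eigenvalue of a localization operator with symbol in $M^{p,\infty}$, $p<\infty$, belong to every modulation space $M^\gamma$, $\gamma>0$. We give a short proof based on a product formula for Gaussians, a geometric series and one explicit weight. It uses no Gabor frames, coorbit theory or pseudodifferential calculus. It also shows that the eigenfunctions inherit the weighted $M^1$ localization of the windows.

## 1. The theorem and what is new

### Setting

As in [BC], let $G$ be a second countable locally compact abelian (LCA) group. By the structure theorem, $G=\mathbb R^d\times G_0$, where $G_0$ has a compact open subgroup $K$. The phase space
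$$X=G\times\widehat G=\mathbb R^{2d}\times X_0$$
is a group of the same kind, since $H=K\times K^\perp$ is a compact open subgroup of $X_0=G_0\times\widehat{G_0}$. In each of these groups we write $z=(z',z'')$ for the Euclidean and non-Euclidean components of a point. The Haar measures on $G$ and $\widehat G$ are dual to each other.

Let $T_x$ denote translation by $x$. For $z=(x,\xi)\in X$ put
$$\pi(z)g(y)=\xi(y)g(y-x),\qquad V_gf(z)=\langle f,\pi(z)g\rangle .$$
Let $\mathcal S_{\mathcal C}(G)$ be the span of the time-frequency shifts of the Gaussians $e^{-c|y'|^2}\mathbf 1_L(y'')$, where $c>0$ and $L$ is any compact open subgroup of $G_0$. Let $S_0$ be the Feichtinger algebra, recalled in Section 2, and let $S_0'$ be its antidual.

Fix a nonzero $g\in\mathcal S_{\mathcal C}(G)$ and a relatively compact open neighbourhood $Q$ of $0$ in $X$. Put $F^\#(z)=\sup_{z+Q}|F|$. The modulation spaces of [BC] are
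$$M^{p,q}(G)=\{f\in S_0'(G):(V_gf)^\#\in L^{p,q}(G\times\widehat G)\},\qquad M^\gamma=M^{\gamma,\gamma},$$
where the $L^p$ quasi-norm in $x$ is followed by the $L^q$ quasi-norm in $\xi$. The same definition applies with $X$ in place of $G$. Our proof works for every choice of $g$ and $Q$, so we never use that the spaces are independent of these choices.

The localization operator $A=A_a^{\psi_1,\psi_2}$ with symbol $a\in S_0'(X)$ and windows $\psi_1,\psi_2\in S_0(G)$ is defined by
$$\langle Af,g\rangle=\langle a,\overline{V_{\psi_1}f}\;V_{\psi_2}g\rangle,\qquad f,g\in S_0(G).\tag{1}$$
It extends uniquely to a bounded operator on $L^2(G)$, as we reprove in Lemma 1.

**Theorem A** (Bastianoni–Cordero [BC, Theorem 5.4]). *Let $0<p<\infty$, $a\in M^{p,\infty}(X)$ and $\psi_1,\psi_2\in\mathcal S_{\mathcal C}(G)$. If $f\in L^2(G)$ and $Af=\lambda f$ with $\lambda\ne0$, then $f\in\bigcap_{\gamma>0}M^\gamma(G)$.*

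### Previous work

For $G=\mathbb R^d$ and Schwartz windows, the theorem is due to Bastianoni, Cordero and Nicola [BCN]. They also obtained Schwartz eigenfunctions under a polynomial decay condition on the symbol. Bastianoni and Teofanov [BT] obtained Gelfand–Shilov eigenfunctions under weighted hypotheses of subexponential type.

The proofs of Theorem A known to us, [BCN] for $\mathbb R^d$ and [BC] in general, follow the same plan:

1. Use Gabor expansions of the quasi-Banach modulation spaces. In [BC] these require quasi-Banach coorbit theory, frames on quasi-lattices and a well-localized dual window.
2. Prove convolution relations for these spaces.
3. Rewrite $A$ as a pseudodifferential operator with symbol in $\bigcap_{\gamma>0} M^{p,\gamma}$.
4. Prove that such operators map $M^q$ to $M^\gamma$ when $1/\gamma=1/p+1/q$, and iterate.

### What is new

We use none of these steps. Instead we prove the following result by an $L^1$ estimate.

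Call $v:X\to[1,\infty)$ a *weight* if it is continuous, even and satisfies $v(z+w)\le v(z)v(w)$. Let $\varphi$ be the positive multiple of $e^{-\pi|y'|^2}\mathbf 1_K(y'')$ with $\|\varphi\|_2=1$, and write
$$\varphi_z=\pi(z)\varphi,\qquad V=V_\varphi,\qquad \|F\|_{L^1_v}=\int_X|F|\,v,\qquad M^1_v=\{f\in L^2(G):Vf\in L^1_v\}.$$

**Theorem B.** *Let $v$ be a weight, $\psi_1,\psi_2\in M^1_v$ and $a\in S_0'(X)$. Assume either that $a\in M^{p,\infty}(X)$ for some $0<p<\infty$, or that $A$ is compact on $L^2(G)$. If $f\in L^2(G)$ and $Af=\lambda f$ with $\lambda\neq0$, then $f\in M^1_v$.*

Theorem A follows because there is a single weight $v$ with
$$\mathcal S_{\mathcal C}(G)\subset M^1_v\subset\bigcap_{\gamma>0}M^\gamma(G).$$
To our knowledge, this proof of Theorem A is new, and so is Theorem B in this generality.

The ingredients have precedents. Dominating the Gabor matrix by a convolution kernel is the viewpoint of Gröchenig and Strohmer [GS]. The $L^2$ bound in Lemma 1 is due, on $\mathbb R^d$, to Cordero and Gröchenig [CG]. Vanishing conditions like that in Lemma 2 occur in the compactness results of Fernández and Galbis [FG]. Absorbing the part of an operator near infinity is the classical route to exponential decay of eigenfunctions; see [Ag] and, for lattice operators, [RR]. The weighted word length in Lemma 3 is a standard device from geometric group theory.

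## 2. Standard facts and notation

We take from the literature only the following basic properties of the short-time Fourier transform and of
$$S_0(G)=\{f\in L^2(G):\|f\|_{S_0}:=\|Vf\|_1<\infty\}.$$
They hold on every LCA group, in particular on $X$; see [Fe] and [Ja].

**(F1)** If $\|g\|_2=1$, then $V_g:L^2(G)\to L^2(X)$ is an isometry.

**(F2)** $S_0(G)$ is a Banach space, continuously and densely embedded in $L^2(G)$. Time-frequency shifts act on it isometrically and strongly continuously. If $f,g\in S_0(G)$ and $\|g\|_2=1$, then
$$f=\int_XV_gf(z)\,\pi(z)g\,dz,$$
and the integral converges absolutely in $S_0(G)$. In particular, the time-frequency shifts of $g$ span a dense subspace of $S_0(G)$.

**(F3)** The map $(f,g)\mapsto V_gf$ is bounded from $S_0(G)\times S_0(G)$ to $S_0(X)$. Conjugation and pointwise multiplication are bounded operations on $S_0(X)$. This is what makes (1) meaningful.

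We also record some elementary formulas. We have $\pi(z)\pi(w)=\sigma(z,w)\pi(z+w)$, where $\sigma((x,\xi),(y,\eta))=\overline{\eta(x)}$ is a character in each argument. Hence
$$V_{\pi(s)g}(\pi(w)f)(t)=\overline{\sigma(t,s)}\,\sigma(w,t+s-w)\,V_gf(t+s-w).\tag{2}$$
The Gaussian integral and the identity $\widehat{\mathbf 1_K}=|K|\mathbf 1_{K^\perp}$ give
$$V\varphi(x,\xi)=e^{-\pi i x'\cdot\xi'}\,\Gamma(x,\xi),\qquad \Gamma(z):=e^{-\pi|z'|^2/2}\,\mathbf 1_H(z'').\tag{3}$$

More generally, if $g\in\mathcal S_{\mathcal C}(G)$, then
$$|Vg(z)|\le Ce^{-\varepsilon|z'|^2}\mathbf 1_E(z'')$$
for some $C,\varepsilon>0$ and some compact $E\subset X_0$. By (2) it suffices to check this for $g=e^{-c|y'|^2}\mathbf 1_L(y'')$. The Euclidean factor of $Vg(x,\xi)$ is a Gaussian integral. The other factor is the Fourier transform at $\xi''$ of the indicator of $L\cap(x''+K)$, a set that is empty or a coset of $K\cap L$. This factor is bounded and vanishes outside the compact set $(K+L)\times(K\cap L)^\perp$.

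By submultiplicativity, a weight is $O(e^{C|z'|})$ for some $C$ when $z''$ stays in a compact set. Therefore, for every weight $v$ and every $g\in\mathcal S_{\mathcal C}(G)$,
$$v\,\Gamma^{1/2}\in L^1(X),\qquad v\,Vg\in L^1(X)\cap L^\infty(X).\tag{4}$$

## 3. The Gabor matrix

Put $k(z,w)=\langle A\varphi_w,\varphi_z\rangle$. The next two lemmas show that $k$ has an integrable off-diagonal envelope and, for $a\in M^{p,\infty}$, tends to zero along each diagonal.

**Lemma 1.** *Let $a\in S_0'(X)$ and $\psi_1,\psi_2\in M^1_v$. Put*
$$P_u=\overline{V_{\psi_1}\varphi_{-u}}\;V_{\psi_2}\varphi,\qquad h(u)=\|P_u\|_{S_0(X)}.$$
*Then $h\in L^1_v$ and*
$$|k(z,z-u)|=|\langle a,T_zP_u\rangle|\le\|a\|_{S_0'}\,h(u).\tag{5}$$
*Moreover, $A$ extends to a bounded operator on $L^2(G)$.*

*Proof.* By (2) with $s=0$, applying $\pi(z)$ to both $f$ and $g$ translates $\overline{V_{\psi_1}f}\,V_{\psi_2}g$ by $z$, because the two phases cancel. Since $\varphi_{z-u}$ is a unimodular multiple of $\pi(z)\varphi_{-u}$, this proves (5).

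The function $h$ is continuous by (F2) and (F3). To estimate it, first take the windows $\varphi_s$ and $\varphi_r$. By (2) and (3),
$$\overline{V_{\varphi_s}\varphi_{-u}(t)}\;V_{\varphi_r}\varphi(t)=c\,\chi(t)\,\Gamma(t+s+u)\,\Gamma(t+r),$$
where $|c|=1$ and $\chi$ is a character of $X$, both depending on $r,s,u$. Indeed, the terms quadratic in $t$ in the two phases from (3) cancel.

The parallelogram law and the fact that $H$ is a subgroup give
$$\Gamma(t+\alpha)\,\Gamma(t+\beta)=\Gamma(\alpha-\beta)^{1/2}\,\Gamma(t+m)^2,\qquad m=\Big(\frac{\alpha'+\beta'}2,\ \beta''\Big).$$
Thus the product above is a scalar multiple of a time-frequency shift of $\Gamma^2=|V\varphi|^2\in S_0(X)$, and
$$\big\|\overline{V_{\varphi_s}\varphi_{-u}}\;V_{\varphi_r}\varphi\big\|_{S_0}=\|\Gamma^2\|_{S_0}\,\Gamma(u+s-r)^{1/2}.$$

For general windows, insert $\psi_j=\int V\psi_j(s)\,\varphi_s\,ds$ into $P_u$, as (F2) and (F3) permit. This gives
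$$h(u)\le\|\Gamma^2\|_{S_0}\iint|V\psi_1(s)|\,|V\psi_2(r)|\,\Gamma(u+s-r)^{1/2}\,ds\,dr .$$
Since $v(u)\le v(s)v(r)v(u+s-r)$, Tonelli's theorem and (4) yield
$$\|h\|_{L^1_v}\le\|\Gamma^2\|_{S_0}\,\|V\psi_1\|_{L^1_v}\,\|V\psi_2\|_{L^1_v}\,\|\Gamma^{1/2}\|_{L^1_v}<\infty .$$

Finally, expand $f,g\in S_0(G)$ in (1) in the same way. By (5), Young's inequality and (F1),
$$|\langle Af,g\rangle|=\Big|\iint k(z,w)\,Vf(w)\,\overline{Vg(z)}\,dw\,dz\Big|\le\|a\|_{S_0'}\|h\|_1\|f\|_2\|g\|_2 .\qquad\square$$

Below, $z\to\infty$ means that $z$ leaves every compact subset of $X$.

**Lemma 2.** *If $a\in M^{p,\infty}(X)$ with $0<p<\infty$, then $\langle a,T_zP\rangle\to0$ as $z\to\infty$, for every $P\in S_0(X)$.*

*Proof.* Let $\Psi$ and $Q$ be the window and neighbourhood that define $M^{p,\infty}(X)$, and put $W=V_\Psi a$. Choose symmetric open neighbourhoods $Q_1\subset X$ and $Q_2\subset\widehat X$ of $0$ with $Q_1\times Q_2\subset Q$.

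Fix $\zeta\in\widehat X$. We have $W^\#(\cdot,\omega)\in L^p(X)$ for almost every $\omega$, hence for some $\omega\in\zeta+Q_2$. If $w\in z+Q_1$, then $(z,\zeta)\in(w,\omega)+Q$. Therefore
$$|Q_1|\,|W(z,\zeta)|^p\le\int_{z+Q_1}W^\#(w,\omega)^p\,dw\longrightarrow0\qquad(z\to\infty).$$
This proves the claim for $P=\pi(s,\zeta)\Psi$, since then $|\langle a,T_zP\rangle|=|W(z+s,\zeta)|$. By (F2), such functions span a dense subspace of $S_0(X)$, and the functionals $P\mapsto\langle a,T_zP\rangle$ are uniformly bounded. The claim follows for all $P$. $\square$

## 4. Proof of Theorem B

Under either hypothesis,
$$k(z,z-u)\to0\quad\text{as }z\to\infty,\qquad\text{for each }u\in X.\tag{6}$$
If $a\in M^{p,\infty}(X)$, this follows from (5) and Lemma 2. Suppose instead that $A$ is compact. The $\varphi_w$ span a dense subspace of $L^2(G)$ and $|\langle\varphi_w,\varphi_z\rangle|=\Gamma(z-w)$, so $\varphi_z\to0$ weakly. Hence $|k(z,z-u)|\le\|A\varphi_{z-u}\|_2\to0$.

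Let $F=|Vf|$, which is continuous and bounded by $\|f\|_2$. By (F1),
$$\lambda\,Vf(z)=\langle f,A^*\varphi_z\rangle=\int_Xk(z,w)\,Vf(w)\,dw.\tag{7}$$

Choose increasing compact sets $B_n$ whose interiors cover $X$, and put
$$h_n(u)=|\lambda|^{-1}\sup_{z\notin B_n}|k(z,z-u)|,$$
with $\sup\emptyset=0$. Each $h_n$ is a supremum of continuous functions, hence measurable. By (6), $h_n\to0$ pointwise. By Lemma 1, $h_n\le|\lambda|^{-1}\|a\|_{S_0'}h\in L^1_v$. Dominated convergence therefore gives an $n$ with $\|h_n\|_{L^1_v}\le\frac12$.

Put $\kappa=h_n$ and $b=F\mathbf 1_{B_n}$, so that $b\in L^1_v$. Then
$$F\le b+\kappa*F\quad\text{on }X.$$
On $B_n$ this is trivial, and off $B_n$ it follows from (7). Iterating, and using $\|\kappa\|_1\le\frac12$, we obtain
$$F\le\sum_{j=0}^{N-1}\kappa^{*j}*b+2^{-N}\|F\|_\infty ,$$
where the term with $j=0$ is $b$. Let $N\to\infty$. Since $v$ is submultiplicative, $\|\kappa^{*j}*b\|_{L^1_v}\le2^{-j}\|b\|_{L^1_v}$. Hence
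$$\|Vf\|_{L^1_v}\le2\|b\|_{L^1_v}<\infty.\qquad\square$$

## 5. Proof of Theorem A

**Lemma 3.** *There is a weight $v$ on $X$ with $1/v\in L^\gamma(X)$ for every $\gamma>0$.*

*Proof.* The discrete group $D=X_0/H$ is countable, because $X_0$ is second countable. List its elements as $y_1,y_2,\dots$, with repetitions if $D$ is finite. Put
$$\ell(y)=\min\Big\{\sum_jj\,|n_j|\ :\ y=\sum_jn_jy_j\Big\},$$
where $(n_j)$ runs over finitely supported integer sequences. The function $\ell$ is nonnegative, even and subadditive. Hence
$$v(z)=\exp\big(|z'|+\ell(z''+H)\big)$$
is a weight. For $\gamma>0$,
$$\sum_{y\in D}e^{-\gamma\ell(y)}\le\prod_{j\ge1}\sum_{n\in\mathbb Z}e^{-\gamma j|n|}=\prod_{j\ge1}\Big(1+\frac2{e^{\gamma j}-1}\Big)<\infty .$$
Each coset of $H$ has the same finite measure, and $e^{-\gamma|z'|}$ is integrable on $\mathbb R^{2d}$. Thus $\int_Xv^{-\gamma}<\infty$. $\square$

*Proof of Theorem A.* Let $v$ be any weight. By (4) we have $\psi_1,\psi_2\in M^1_v$, so $f\in M^1_v$ by Theorem B.

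Let $g\in\mathcal S_{\mathcal C}(G)$ be the window that defines $M^\gamma(G)$. By (F1) and (2),
$$|V_gf(z)|\le\int_X|Vf(w)|\,|Vg(w-z)|\,dw.$$
Since $v(z)\le v(w)v(w-z)$, this and (4) give
$$v(z)\,|V_gf(z)|\le\|Vf\|_{L^1_v}\,\|v\,Vg\|_\infty=:C<\infty.\tag{8}$$
Since $v(z)\le v(z+q)v(q)$ for $q\in Q$, it follows that
$$(V_gf)^\#(z)\le\frac{C\,\sup_Qv}{v(z)}.$$
For the weight of Lemma 3, the right side lies in $L^\gamma(X)$ for every $\gamma>0$. Hence $f\in\bigcap_{\gamma>0}M^\gamma(G)$. $\square$

## 6. Two consequences

**Exponential decay at every rate.** Under the hypotheses of Theorem A, estimate (8) holds for every weight. On $\mathbb R^d$ it gives $|Vf(z)|\le C_Re^{-R|z|}$ for every $R>0$. On $\mathbb Z^d$, where $|Vf(n,\xi)|=|f(n)|$, it gives $|f(n)|\le C_Re^{-R|n|}$ for every $R>0$. The conclusion drawn in [BC] for $\mathbb Z^d$ is $f\in\bigcap_{\gamma>0}\ell^\gamma$.

**Schwartz windows.** Let $G=\mathbb R^d$. A function $f\in L^2$ is a Schwartz function if and only if $(1+|z|)^sVf$ is bounded for every $s\ge0$ [Gr, Chapter 11]. Apply Theorem B and (8) with $v(z)=(1+|z|)^s$ and $g=\varphi$. For Schwartz windows and $a\in M^{p,\infty}$, $p<\infty$, we find that every eigenfunction with nonzero eigenvalue is a Schwartz function. This strengthens the main theorem of [BCN]. The same conclusion holds for every $a\in S_0'=M^\infty$ for which $A$ is compact. The extension to general compact localization operators was raised as a problem in the introduction of [BCN].

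## References

[Ag] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[BC] F. Bastianoni and E. Cordero, *Quasi-Banach modulation spaces and localization operators on locally compact abelian groups*, arXiv:2107.10352.

[BCN] F. Bastianoni, E. Cordero and F. Nicola, *Decay and smoothness for eigenfunctions of localization operators*, J. Math. Anal. Appl. 492 (2020), 124480; arXiv:1902.03413.

[BT] F. Bastianoni and N. Teofanov, *Subexponential decay and regularity estimates for eigenfunctions of localization operators*, arXiv:2004.12947.

[CG] E. Cordero and K. Gröchenig, *Time-frequency analysis of localization operators*, J. Funct. Anal. 205 (2003), 107–131.

[Fe] H. G. Feichtinger, *On a new Segal algebra*, Monatsh. Math. 92 (1981), 269–289.

[FG] C. Fernández and A. Galbis, *Compactness of time-frequency localization operators on $L^2(\mathbb R^d)$*, J. Funct. Anal. 233 (2006), 335–350.

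[Gr] K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.

[GS] K. Gröchenig and T. Strohmer, *Pseudodifferential operators on locally compact abelian groups and Sjöstrand's symbol class*, J. Reine Angew. Math. 613 (2007), 121–146.

[Ja] M. S. Jakobsen, *On a (no longer) new Segal algebra: a review of the Feichtinger algebra*, J. Fourier Anal. Appl. 24 (2018), 1579–1660; arXiv:1608.04566.

[RR] V. S. Rabinovich and S. Roch, *Essential spectra and exponential estimates of eigenfunctions of lattice operators of quantum mechanics*, arXiv:0901.2843.
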